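\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{lastremark}{Final remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lhat}{\hat{\lambda}_2}
\newcommand{\eps}{\epsilon}
\newcommand{\et}{\quad\text{and}\quad}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\um}{\mathbf{m}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
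\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}

\begin{document}

\title[Lagrange constants and the maximal uniform exponent]
{Lagrange constants of numbers\\ with maximal uniform exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J06; Secondary 11J13, 11J70}
\keywords{Lagrange spectrum, simultaneous approximation, extremal
numbers, trace map.}

\begin{abstract}
Let $\gamma$ be the golden ratio. The uniform exponent $\lhat(\xi)$
of simultaneous rational approximation to a real number $\xi$ and its
square is at most $1/\gamma$ unless $\xi$ is rational or quadratic,
and it equals $1/\gamma$ for the extremal numbers of D.~Roy. Roy
classified the extremal numbers with Lagrange constant $\nu(\xi)=1/3$
by means of Markoff triples. We prove that his list contains, up to
equivalence, every real number with $\lhat(\xi)=1/\gamma$ and
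$\nu(\xi)=1/3$, and that the first of these conditions alone does not
imply extremality. We also show that an extremal number is badly
approximable if and only if a certain rational invariant is an
integer, and we construct extremal numbers with unbounded partial
quotients. This answers two questions of Roy.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with real numbers whose behaviour is extreme in two
problems of Diophantine approximation at once. The first problem is
approximation by rational numbers. Its basic invariant is the
\emph{Lagrange constant}
\[
 \nu(\xi)=\liminf_{q\to\infty}\ \min_{p\in\bZ}\ q\,|q\xi-p| ,
\]
which is positive exactly when $\xi$ is \emph{badly approximable},
that is, irrational with bounded partial quotients. It takes the same
value on \emph{equivalent} numbers, meaning numbers in the same orbit
of $\GL_2(\bZ)$. By Markoff's theory, only quadratic numbers have
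$\nu(\xi)>1/3$, whereas the value $1/3$ is taken uncountably often
\cite[Ch.~1]{CF}.

The second problem is uniform approximation to a number and its
square. Let $\lhat(\xi)$ be the supremum of all $\lambda$ for which
the system
\[
 |x_0|\le X,\quad |x_0\xi-x_1|\le X^{-\lambda},\quad
 |x_0\xi^2-x_2|\le X^{-\lambda}
\]
has a non-zero integer solution for every large $X$. It is at least
$1$ when $\xi$ is rational or quadratic. For all other $\xi$,
H.~Davenport and W.~M.~Schmidt \cite{DS} proved that
$\lhat(\xi)\le1/\gamma$, where $\gamma=(1+\sqrt5)/2$. We say that
$\xi$ is \emph{maximal} if $\lhat(\xi)=1/\gamma$. D.~Roy \cite{R1}
discovered that maximal numbers exist. His examples have the stronger
property that the system remains solvable when $X^{-\lambda}$ is
replaced by a suitable constant multiple of $X^{-1/\gamma}$, and the
maximal numbers with this property are called \emph{extremal}. In
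\cite{R4}, he attached an extremal number $\xi_\um$ to each element
$\um$ of the set $\Sigma^*$ of positive integer solutions of
\[
 m^2+m_1^2+m_2^2=3mm_1m_2
\]
other than $(1,1,1)$, taken up to permutation. He proved that these
numbers represent, once each, the classes of extremal numbers with
$\nu(\xi)=1/3$.

By work of D.~Zelo \cite{Ze} and A.~Po\"els \cite{Po}, every number
whose exponent is close enough to $1/\gamma$ comes from a Fibonacci
sequence of rational matrices, like the numbers constructed in
\cite{R2}. Once these matrices are made primitive, their determinants
are bounded if $\xi$ is extremal. If $\xi$ is merely maximal, they
are only known to grow more slowly than any power of the norms. The
difference matters, because the proof in \cite{R4} rests on a box
principle modulo a common multiple of all the determinants.

Our main result removes the hypothesis of extremality from Roy's
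theorem. We show that \emph{a real number $\xi$ has
$\lhat(\xi)=1/\gamma$ and $\nu(\xi)=1/3$ if and only if it is
equivalent to some $\xi_\um$} (Theorem \ref{thm:main}). We derive
this from a statement which is not tied to the value $1/3$. To each
maximal number $\xi$ we attach a rational number $\kappa(\xi)$, and
we prove that the following conditions are equivalent (Theorems
\ref{thm:bad} and \ref{thm:entropy}):
\begin{itemize}
\item[a)] $\kappa(\xi)$ is an integer;
\item[b)] $\xi$ is extremal and badly approximable;
\item[c)] the sequence of partial quotients of $\xi$ is bounded and
has zero entropy.
\end{itemize}
Each half of b) can fail. There are maximal numbers which are not
extremal (Proposition \ref{prop:nonext}), so the main result applies
to a strictly larger class than Roy's. Moreover, \emph{there are
extremal numbers with unbounded partial quotients} (Theorem
\ref{thm:unbounded}). Roy asked whether such numbers exist in
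\cite[\S1]{R1} and \cite[\S1]{R3}, and to our knowledge the question
had remained open. Theorem \ref{thm:bad} also settles his question on
the converse of \cite[Thm.~2.3]{R3}.

In Section 2, we describe maximal numbers by sequences of involutions
and define $\kappa(\xi)$. Section 3 studies the $p$-adic size of the
associated matrices through their traces. Section 4 gives estimates
at the real place and proves that a) is equivalent to b). The two
kinds of examples are built in Section 5, the second from a stable
$2$-adic periodic orbit of the trace recurrence. In Section 6, we show
that unbounded determinants force the continued fraction expansion to
contain exponentially many words, and the main result follows.

\section{Chains of involutions}
\label{sec:chains}

Put $\cG=\PGL_2(\bQ)$ and $\Gamma=\PGL_2(\bZ)$, acting by linear
fractional transformations. The norm $\|\ \|$ of a matrix, a vector
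or a polynomial is the maximum of the absolute values of its
coefficients. Each $A\in\cG$ is represented by a primitive integer
matrix, unique up to sign, and we write $D(A)$ for the absolute value
of its determinant. Then $D(A^{-1})=D(A)$ and $D(AB)\le D(A)D(B)$.
Dividing this representative by a square root of its determinant
gives a matrix $\hat A\in\SL_2(\bar\bQ)$, defined up to sign. The
primitive representative thus has norm $D(A)^{1/2}\|\hat A\|$.

We identify a point $\ux=(x_0,x_1,x_2)$ with the matrix of trace zero
\[
 \ux=\mat{x_1}{-x_2}{x_0}{-x_1}.
\]
Then $\det(\ux)=x_0x_2-x_1^2$ and
$\tr(\ux\uy\uz)=-\det(\ux,\uy,\uz)$. The involutions of $\cG$ are the
classes of the invertible rational matrices of this form.

\begin{definition}
A \emph{chain} is a sequence $(I_j)_{j\ge0}$ of involutions of $\cG$
with $I_{j+3}=I_{j+2}I_jI_{j+2}$ for each $j\ge0$. For such a
sequence, we put
\[
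 W_j=I_{j+2}I_{j+1},\quad N=I_0W_0,\quad
 \kappa=\tr(\hat N)^2\in\bQ,\quad \eps_j=(-1)^j,
\]
and we denote by $\Delta$ the group generated by $W_0$ and $W_1$.
\end{definition}

\begin{lemma}
\label{lem:chain}
For any chain and any $j\ge1$, we have
\begin{gather}
 \label{eq:W}
 W_j=I_{j+1}I_{j-1}=I_jN^{\eps_j},\qquad W_{j+1}=W_jW_{j-1},\\
 \label{eq:comm}
 \hat W_{j-1}^{-1}\hat W_j^{-1}\hat W_{j-1}\hat W_j=-\hat N^{2\eps_j}.
\end{gather}
Conversely, any invertible rational matrices $A_0,A_1$ with
$\det(A_0A_1-A_1A_0)\neq0$ represent the elements $W_0,W_1$ of a
chain, for which $\kappa=\det(A_0A_1-A_1A_0)/\det(A_0A_1)$.
\end{lemma}

\begin{proof}
The recurrence gives $W_j=I_{j+1}I_{j-1}$, and so
$W_jW_{j-1}=I_{j+2}I_j=W_{j+1}$. For each $j\ge0$, the elements
$I_jW_j=I_jI_{j+2}I_{j+1}$ and $I_{j+1}W_{j+1}=I_{j+1}I_{j+2}I_j$ are
inverse to each other. This proves \eqref{eq:W}. Since
$\hat I_i^2=-1$ for each $i$, the left side of \eqref{eq:comm} equals
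$-(\hat I_j\hat I_{j+2}\hat I_{j+1})^2$, as required.

For the converse, put $B=A_0A_1-A_1A_0$. The matrices $BA_1$, $BA_0$
and $B$ have trace zero, and we take their classes for $I_0,I_1,I_2$.
The commutator $C=(A_1A_0)^{-1}A_0A_1$ has trace $2-\kappa$ by
\eqref{eq:comm}, whence $\det(B)/\det(A_0A_1)=\det(C-1)=\kappa$.
\end{proof}

Deleting the first terms of a chain changes neither $\kappa$ nor
$\Delta$. We write $\ux_j\in\bZ^3$ for a primitive representative of
$I_j$ and put $X_j=\|\ux_j\|$. As $I_jI_{j+2}I_{j+1}=N^{\pm1}$, the
condition $\kappa\neq0$ means that any three consecutive points
$\ux_j$ are linearly independent. Given $\xi\in\bR$, we put
\[
 \uv=\begin{pmatrix}\xi\\1\end{pmatrix}
 \et
 L(\ux)=\|(1,-\xi)\ux\|=\|\ux\uv\|
 =\max\{|x_0\xi-x_1|,|x_1\xi-x_2|\}.
\]
We say that a chain is \emph{attached} to $\xi$ if $\kappa\ne0$ and
\begin{equation}
 \label{eq:attached}
 X_j\to\infty,\quad X_{j+1}=X_j^{\gamma+o(1)},\quad
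 L(\ux_j)\le X_j^{-1+o(1)}.
\end{equation}
Then $D(I_j)\ll X_jL(\ux_j)\le X_j^{o(1)}$.

The next proposition is essentially known \cite{Ze,Po}. We include a
proof, which follows that of \cite[Thm.~5.1, Cor.~5.2]{R1}.

\begin{proposition}
\label{prop:structure}
A real number $\xi$ is maximal if and only if some chain is attached
to it. In that case, the chain is unique up to its first terms, we
have $N\cdot\xi\neq\xi$ and $\log D(W_j)=o(\gamma^j)$, and every
non-zero integer polynomial $f$ of degree at most $2$ satisfies
\begin{equation}
 \label{eq:measure}
 |f(\xi)|\gg\|f\|^{-5}.
\end{equation}
Moreover, $\xi$ is extremal if and only if $D(W_j)$ is bounded.
\end{proposition}

\begin{proof}
We use the following estimates from \cite[Lemma 3.1]{R1}:
\begin{gather}
 \label{eq:det3}
 |\det(\ux,\uy,\uz)|\ll \|\ux\|L(\uy)L(\uz)+\|\uy\|L(\ux)L(\uz)
   +\|\uz\|L(\ux)L(\uy),\\
 \label{eq:xyx}
 \begin{aligned}
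 \|\ux\uy\ux\|&\ll\|\ux\|^2L(\uy)+\|\uy\|L(\ux)^2,\\
 L(\ux\uy\ux)&\ll\big(\|\ux\|L(\uy)+\|\uy\|L(\ux)\big)L(\ux).
 \end{aligned}
\end{gather}
Let $\xi$ be maximal, let $(\uy_i)$ be its sequence of minimal points
\cite[\S4]{R1}, and put $Y_i=\|\uy_i\|$ and $L_i=L(\uy_i)$. Then
$L_i\le Y_{i+1}^{-1/\gamma+o(1)}$. If $\det(\uy_i)=0$, we can write
$\uy_i=\pm(m^2,mn,n^2)$, and the integer vector
$\uy_{i-1}\,{}^t(n,m)$ has norm $\ll Y_i^{1/2}L_{i-1}=o(1)$. It is
non-zero because $\uy_{i-1}$ and $\uy_i$ are not proportional. So,
for large $i$, we have $1\le|\det(\uy_i)|\ll Y_iL_i$, and thus
$Y_{i+1}\le Y_i^{\gamma+o(1)}$.

Since $1,\xi,\xi^2$ are linearly independent over $\bQ$, there are
infinitely many $i$ for which $\uy_{i-1},\uy_i,\uy_{i+1}$ are
linearly independent \cite[Lemma 5]{DS}. For those $i$,
\eqref{eq:det3} gives $Y_{i+1}L_iL_{i-1}\gg1$. Together with the
preceding bounds, this forces
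\[
 Y_{i+1}=Y_i^{\gamma+o(1)},\quad L_i=Y_i^{-1+o(1)},\quad
 L_{i-1}=Y_i^{-1/\gamma+o(1)}.
\]
If $i<i'$ are two consecutive such indices, then
$\uy_i,\dots,\uy_{i'}$ span a plane, whose height is
$\asymp Y_{i+1}L_i\asymp Y_{i'}L_{i'-1}$ by \cite[Lemma 4.1]{R1}.
Hence $Y_{i'}=Y_i^{\gamma+o(1)}$. These points $\uy_i$ therefore form
a sequence $(\ux_j)$ of primitive points which satisfies
\eqref{eq:attached}, and in which any three consecutive terms are
linearly independent.

If $j$ is large and $\uz\in\bZ^3$, then
\begin{equation}
 \label{eq:rigid}
 \|\uz\|\le X_j^{3/2},\quad L(\uz)\le X_j^{-2/3}
 \quad\Longrightarrow\quad \uz\in\bZ\ux_j,
\end{equation}
because \eqref{eq:det3} shows that the integers
$\det(\uz,\ux_{j-1},\ux_j)$ and $\det(\uz,\ux_j,\ux_{j+1})$ vanish.
By \eqref{eq:xyx} and the identity $2\gamma^2-\gamma^3=1$, this
applies to $\uz=\ux_{j+2}\ux_{j+3}\ux_{j+2}$. So, from some point on,
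the $\ux_j$ represent a chain attached to $\xi$. Since the intervals
$[X_j^{3/4},X_j^{3/2}]$ cover a half-line, \eqref{eq:rigid} also
shows that any sequence of primitive points satisfying
\eqref{eq:attached} ultimately agrees with $(\ux_j)$, up to signs and
a shift of the index.

Conversely, let a chain be attached to $\xi$, and let $f$ have
coefficients $f_0,f_1,f_2$. The integer
\[
 f_0x_{i,0}+f_1x_{i,1}+f_2x_{i,2}=x_{i,0}f(\xi)+\cO(\|f\|L(\ux_i))
\]
is non-zero for some $i\in\{j,j+1,j+2\}$. Take for $j$ the least
index with $X_j\ge c\|f\|^{1.1}$, where $c$ is a large constant. As
$1.1\gamma^3<5$, we obtain \eqref{eq:measure}. Thus $\xi$ is neither
rational nor quadratic. Since \eqref{eq:attached} gives
$\lhat(\xi)\ge1/\gamma$, it is maximal.

If $N=1$, the $W_j=I_j$ are commuting involutions and $\Delta$ is
finite, which contradicts $X_j\to\infty$. So $N\neq1$ and
$N\cdot\xi\neq\xi$. As $\ux_j/x_{j,0}$ tends to $\uv\,(1,-\xi)$, it
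follows that $\ux_{j+1}N^{\eps_{j+1}}\ux_j$, formed with primitive
representatives, has norm $\asymp X_{j+1}X_j$. This matrix is an
integer multiple of $\ux_{j+2}$. Hence $X_{j+2}\ll X_{j+1}X_j$, so
that $\log X_j\ll\gamma^j$ and $\log D(W_j)=o(\gamma^j)$.

Finally, if $N=\left(\begin{smallmatrix}b&a\\-d&-c\end{smallmatrix}\right)$
and the $\ux_j$ are written as symmetric matrices, the relation
$I_{j+2}=I_{j+1}N^{\eps_{j+1}}I_j$ becomes the recurrence of
\cite[Prop.~3.1]{R4} for the matrix
$M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, which
is not symmetric since $\kappa\ne0$. That proposition states that
such a sequence defines an extremal number if $\det(\ux_j)$ is
bounded and $X_{j+2}\gg X_{j+1}X_j$. Both conditions hold when
$D(W_j)$ is bounded, since the above integer multiplier is then
bounded. It also states that an extremal number has a sequence of
primitive points with bounded determinants satisfying
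\eqref{eq:attached}. By uniqueness, $D(W_j)\asymp D(I_j)$ is bounded
in that case.
\end{proof}

We write $\kappa(\xi)$ for the number $\kappa$ of a chain attached to
$\xi$. For an extremal number with matrix $M$ as above, it equals
$(b-c)^2/\det(M)$. For example, $\kappa(\xi_\um)=4$. To produce
maximal numbers, we use a variant of the construction in \cite{R2}.

\begin{lemma}
\label{lem:positive}
Suppose that a chain has $\kappa\neq0$ and $\log D(W_j)=o(\gamma^j)$,
and that $W_0$ and $W_1$ are represented by matrices with positive
entries. Then it is attached to a maximal number.
\end{lemma}

\begin{proof}
In a product of these two positive matrices, the ratios of the
entries are bounded independently of the product. So
$Z_j=\|\hat W_j\|$ satisfies $Z_{j+1}\asymp Z_jZ_{j-1}$, and the
intervals $W_j\cdot[0,\infty]$ with $j\ge1$ are nested, of length
$\asymp Z_j^{-2}$. These lengths tend to $0$, because a positive
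matrix is a strict contraction of $(0,\infty)$ for the distance
$|\log(x/y)|$. Hence $\log Z_j=c\gamma^j+\cO(1)$ with $c>0$. The
common point $\xi$ of the intervals satisfies
$\|(1,-\xi)\hat W_j\|\ll Z_j^{-1}$. As $I_j=W_jN^{-\eps_j}$, we get
$X_j\asymp D(W_j)^{1/2}Z_j$ and $L(\ux_j)\ll D(W_j)^{1/2}Z_j^{-1}$,
which imply \eqref{eq:attached}.
\end{proof}

\section{Traces at the finite places}
\label{sec:traces}

Fix a chain. Choose the signs so that
$\hat W_{j+1}=\hat W_j\hat W_{j-1}$, and put $t_j=\tr(\hat W_j)$.
Then $t_j^2\in\bQ$. The Cayley--Hamilton theorem, and Fricke's
identity combined with \eqref{eq:comm}, give respectively
\begin{gather}
 \label{eq:trace}
 t_{j+3}=t_{j+2}t_{j+1}-t_j,\\
 \label{eq:fricke}
 t_j^2+t_{j+1}^2+t_{j+2}^2-t_jt_{j+1}t_{j+2}=4-\kappa
\end{gather}
(compare \cite[Lemma 3.3]{R4}). Over $\bR$, this recurrence is the
trace map of the Fibonacci Schr\"odinger operator. Lemma
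\ref{lem:tame} below is an ultrametric form of the escape criterion
of A.~S\"ut\H{o} \cite{Su}, and Proposition \ref{prop:drift} plays
the part of the bounds for transfer matrices in \cite{IT}. See
\cite{Ja} for the dynamics of valuations on the surfaces
\eqref{eq:fricke}.

For each prime $p$, we embed $\bar\bQ$ in $\bar\bQ_p$ and write
$\|\ \|_p$ for the maximum norm, so that
\[
 D(A)=\prod_p\|\hat A\|_p^2\qquad(A\in\cG),
\]
with each factor at least $1$. We say that $j$ is a \emph{peak} at
$p$ if $|t_j|_p>1$.

\begin{lemma}
\label{lem:tame}
Let the chain be attached to a maximal number, and let $p$ be a
prime. Then there are only finitely many $j$ such that $j$ and $j+1$
are both peaks at $p$. If $|\kappa|_p\le1$, then $\|\hat A\|_p$ is
bounded for $A\in\Delta$.
\end{lemma}

\begin{proof}
Let $j\ge1$ and $j+1$ be peaks. If $|t_{j-1}|_p<|t_jt_{j+1}|_p$, then
\eqref{eq:trace} gives $|t_{i+2}|_p=|t_{i+1}t_i|_p$ for all $i\ge j$
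by induction, so $\log|t_i|_p\gg\gamma^i$. This is impossible since
$|t_i|_p^2\le D(W_i)$. Therefore
$|t_{j-1}|_p\ge|t_jt_{j+1}|_p\ge p^{1/2}|t_j|_p$, and $j-1$ is a peak
as well. Descending in this way, we get $|t_0|_p\ge p^{j/2}$, which
bounds $j$.

If $j\ge1$ is a peak while $j\pm1$ are not, then \eqref{eq:fricke}
gives $|t_j|_p^2=|4-\kappa|_p$. So, if $|\kappa|_p\le1$, the traces
$t_j,t_{j+1},t_{j+2}$ are $p$-integral for some $j$. The module
spanned by $1,\hat W_j,\hat W_{j+1},\hat W_{j+1}\hat W_j$ over the
valuation ring of $\bar\bQ_p$ is then a ring, by Cayley--Hamilton. It
is bounded and contains $\hat W_j^{\pm1}$ and $\hat W_{j+1}^{\pm1}$,
hence $\hat A$ for each $A\in\Delta$.
\end{proof}

We have $\|\hat A\|_p=1$ on $\Delta$ when $p$ does not divide
$D(W_0)D(W_1)$. Thus, for the chain of a maximal number, if $S$ is
the set of prime factors of the denominator of $\kappa$, then
\begin{equation}
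 \label{eq:DS}
 D(A)\ll\prod_{p\in S}\|\hat A\|_p^2\qquad(A\in\Delta).
\end{equation}

For the rest of this section, we consider an arbitrary chain and a
prime $p$ such that
\begin{equation}
 \label{eq:hyp}
 \lambda:=|\kappa|_p^{1/2}>1
 \quad\text{and no two consecutive indices are peaks at $p$.}
\end{equation}
By \eqref{eq:fricke}, each peak $j\ge1$ has $|t_j|_p=\lambda$, and
there is a peak among any three consecutive indices. So successive
peaks differ by $2$ or $3$. We call $j\ge2$ a \emph{jump} at $p$ if
$j-1$ and $j+1$ are peaks. A jump has $|t_j|_p=1$, because
$t_{j+2}=t_{j+1}t_j-t_{j-1}$ is $p$-integral. Put
\[
 s(j)=-\sum_{\substack{i\le j\\ i\text{ a jump}}}\eps_i
 \et k(j)=\lfloor s(j)/2\rfloor .
\]
The matrix $\hat N$ has eigenvalues $\mu$ and $\mu^{-1}$ with
$|\mu|_p=\lambda$. Let $\ue_1,\ue_2$ be corresponding eigenvectors.
In this section only, we denote by
$\left(\begin{smallmatrix}a_j&b_j\\c_j&-a_j\end{smallmatrix}\right)$
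the matrix of $\hat I_j$ in the basis $(\ue_1,\ue_2)$. Then
$t_j=\pm(\mu-\mu^{-1})a_j$ and $a_j^2+b_jc_j=-1$. Therefore
\begin{equation}
 \label{eq:abc}
 |a_j|_p=|t_j|_p/\lambda,\qquad
 |b_jc_j|_p=1\ \text{ if $j$ is not a peak.}
\end{equation}

\begin{proposition}
\label{prop:drift}
Under the hypothesis \eqref{eq:hyp}, we have
\[
 \|\hat N^{-k(j)}\hat W_j\hat N^{k(j)}\|_p\ll1
 \et
 \|\hat W_j\|_p\ll\lambda^{|s(j)|}
\]
for all $j$, and $\|\hat W_j\|_p\asymp\lambda^{|s(j)|}$ when $j$ is
not a peak.
\end{proposition}

\begin{proof}
Let $j\ge1$ be a peak. Let $(h,i)$ be one of the pairs $(j+1,j-1)$
and $(j+2,j+1)$, and assume that $h$ is not a peak. The diagonal
entries of $\hat I_h\hat I_i=\pm\hat I_j\hat N^{\eps_j}$ give
\[
 |a_ha_i+b_hc_i|_p=\lambda^{\eps_j}\et
 |a_ha_i+c_hb_i|_p=\lambda^{-\eps_j}.
\]
In the equality whose right side is $\lambda$, the term $a_ha_i$ is
negligible. By \eqref{eq:abc}, this yields
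$|b_h|_p=\lambda^{\eps_j}|b_i|_p$.

Let $j'$ be the next peak. If $j'=j+2$, then $j+1$ is a jump and
$|b_{j'+1}|_p=\lambda^{-\eps_{j+1}}|b_{j+1}|_p$. If $j'=j+3$, then
$|b_{j'+1}|_p=\lambda^{-\eps_j}|b_{j+2}|_p=|b_{j+1}|_p$. It follows
that $|b_i|_p\asymp\lambda^{s(i)}$ and
$|c_i|_p\asymp\lambda^{-s(i)}$ for every $i$ which is not a peak. The
matrix $\hat N^{-k}\hat I_i\hat N^k$ has entries $\pm a_i$,
$\mu^{-2k}b_i$ and $\mu^{2k}c_i$, so all the assertions hold for
those indices. For a peak $j$, the first estimate follows from
$W_j=I_{j+1}I_{j-1}$, and it implies the second.
\end{proof}

Thus the denominators can only grow at the jumps. The next lemma, a
quantitative ping-pong argument, shows that each jump also makes
finite sets of cosets grow. The group $\cG$ acts on
$\Gamma\backslash\cG$ on the right.

\begin{lemma}
\label{lem:expand}
Assume \eqref{eq:hyp}, and let $j$ be a jump at $p$. Then every
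finite subset $V$ of\/ $\Gamma\backslash\cG$ satisfies
\[
 |V\cup VW_{j-1}\cup VW_j|\ge\frac{20}{19}\,|V|.
\]
\end{lemma}

\begin{proof}
For $v=\Gamma A$, put
$\phi(v)=|b_j|_p\,\|\hat A\ue_1\|_p/\|\hat A\ue_2\|_p$. This is well
defined, and $\phi(vN)=\lambda^2\phi(v)$. Let $F$ be the set of
cosets with $\lambda^{-1}\le\phi(v)\le\lambda$, and let
$F'=FN^{\eps_j}$. We have
\[
 \hat A\hat I_j\ue_1=a_j\hat A\ue_1+c_j\hat A\ue_2,\qquad
 \hat A\hat I_j\ue_2=b_j\hat A\ue_1-a_j\hat A\ue_2,
\]
with $|a_j|_p=\lambda^{-1}$ and $|b_jc_j|_p=1$. If $\phi(v)>\lambda$,
the first term dominates in both sums and $\phi(vI_j)=\lambda^{-1}$.
If $\phi(v)<\lambda^{-1}$, the second term dominates in both and
$\phi(vI_j)=\lambda$. So $v\notin F$ implies $vI_j\in F$, that is,
$vW_j\in F'$.

Let $\delta$ be the larger of $|VW_{j-1}\setminus V|$ and
$|VW_j\setminus V|$. The function $g\mapsto|Vg\setminus V|$ is
subadditive and invariant under inversion, so \eqref{eq:comm} gives
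$|VN^{\pm2}\setminus V|\le4\delta$. Hence
$|V\cap FN^{\pm2}|\ge|V\cap F|-4\delta$. The sets $F$, $FN^2$ and
$FN^{-2}$ are pairwise disjoint, and so
$3|V\cap F|\le|V|+8\delta$. The same holds for $F'$. We conclude that
\[
 |V|\le|V\cap F|+|VW_j\cap F'|\le\frac23(|V|+8\delta)+\delta,
\]
which means that $\delta\ge|V|/19$.
\end{proof}

\section{Approximation by rational numbers}
\label{sec:rational}

Fix a maximal number $\xi=[a_0,a_1,a_2,\dots]$ and a chain attached
to it. Let $p_m/q_m$ be the convergents of $\xi$, and put
\[
 g_m=\mat{p_m}{p_{m-1}}{q_m}{q_{m-1}},\qquad
 \zeta_m=g_m^{-1}\cdot\xi=[a_{m+1},a_{m+2},\dots].
\]
We denote by $P_\xi(n)$ the number of distinct words
$a_{m+1}\cdots a_{m+n}$ with $m\ge0$. We say that $\xi$ has
\emph{zero entropy} if $\log P_\xi(n)=o(n)$.

On $\bR\cup\{\infty\}$ we use the distance
$\dist(x,y)=|x-y|(1+x^2)^{-1/2}(1+y^2)^{-1/2}$. A bounded set of real
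matrices of determinant $\pm1$ acts on it by uniformly Lipschitz
maps. We recall that, if the $a_i$ are bounded, there is a constant
$c_1>1$ such that
\begin{equation}
 \label{eq:words}
 \begin{cases}
 \dist(\zeta_m,\zeta_{m'})\ll2^{-n}
   &\text{if $a_{m+1}\cdots a_{m+n}=a_{m'+1}\cdots a_{m'+n}$,}\\
 \dist(\zeta_m,\zeta_{m'})\ge c_1^{-n} &\text{otherwise.}
 \end{cases}
\end{equation}

Put $T=\left(\begin{smallmatrix}\xi&-1\\1&0\end{smallmatrix}\right)$,
so that $T\cdot\infty=\xi$. The first column of $T^{-1}\hat W_jT$ has
entries $\alpha_j=(0,1)\hat W_j\uv$ and
$\alpha'_j=-(1,-\xi)\hat W_j\uv$. Since $W_j=I_jN^{\eps_j}$ and
$N\cdot\xi\ne\xi$, we have, for large $j$,
\[
 Q_j:=|\alpha_j|\asymp\|\hat W_j\|=X_j^{1+o(1)}.
\]
The vector $\uv$ differs from the first column of
$\ux_{j+1}/x_{j+1,0}$ by $\cO(L(\ux_{j+1})/X_{j+1})$. As
$W_jI_{j+1}=I_{j+2}$, this gives
\[
 |\alpha'_j|\le X_j^{o(1)}\,
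 \frac{L(\ux_{j+2})+L(\ux_j)L(\ux_{j+1})}{X_{j+1}}
 \le X_j^{-\gamma^3+o(1)} .
\]
Note that $\gamma^3>4$. After deleting the first terms of the chain,
we may therefore assume that, for all $j\ge0$, we have $Q_j\ge2$,
$Q_j^{3/2}\le Q_{j+1}\le Q_j^2$ and
\begin{equation}
 \label{eq:LU}
 T^{-1}\hat W_jT=\mat{\alpha_j}00{\alpha_j^{-1}}
 \mat10{\eta_j}1\mat1{\theta_j}01 ,
\end{equation}
where $\eta_j=\alpha_j\alpha'_j$ and $\theta_j$ are real numbers with
$|\eta_j|\le Q_j^{-3}$ and $|\theta_j|\ll1$.

We call a product $A=W_{j_1}\cdots W_{j_k}$ \emph{admissible} if
$j_1>\dots>j_k$ and $Q_{j_{r+1}}\cdots Q_{j_k}\le Q_{j_r}$ for each
$r$, and we then put $Q(A)=Q_{j_1}\cdots Q_{j_k}$. The empty product
is allowed. The condition holds whenever $j_r\ge j_{r+1}+2$ for all
$r$, because $\sum_{i\ge1}(4/9)^i<1$. Moreover, for each $Y\ge1$,
there is an admissible product with
\begin{equation}
 \label{eq:greedy}
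 Y/Q_0<Q(A)\le Y.
\end{equation}
Indeed, if $Y\ge Q_0$, take for $j_1$ the largest index with
$Q_{j_1}\le Y$, and repeat with $Y/Q_{j_1}<Q_{j_1}$ in place of $Y$.
For extremal numbers, estimates related to the following ones appear
in \cite[\S5]{R3}.

\begin{lemma}
\label{lem:products}
Let $A=W_{j_1}\cdots W_{j_k}$ be admissible, and put
$A_h=W_{j_{h+1}}\cdots W_{j_k}$ for $1\le h\le k$, so that $A_k=1$.
With constants independent of $A$, we have
\begin{align}
 \label{eq:vector}
 \|\hat A^{-1}\,{}^t(x,y)\|&\ll |y|/Q(A)+Q(A)\,|y\xi-x|
   &&(x,y\in\bR),\\
 \label{eq:reduce}
 \|g_m^{-1}\hat A\|&\ll q_m/Q(A)+Q(A)/q_m &&(m\ge0),\\
 \label{eq:tail}
 \dist(A^{-1}\cdot\xi,\,A_h^{-1}\cdot\xi)&\ll Q_{j_h}^{-1}
   &&(1\le h\le k).
\end{align}
\end{lemma}

\begin{proof}
Put $\rho_r=\alpha_{j_{r+1}}\cdots\alpha_{j_k}$. Moving the diagonal
factors of \eqref{eq:LU} to the left, we find
$T^{-1}\hat AT=\pm\operatorname{diag}(\rho_0,\rho_0^{-1})\,U_1\cdots U_k$,
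where
\[
 U_r=\mat10{\rho_r^2\eta_{j_r}}1\mat1{\rho_r^{-2}\theta_{j_r}}01 .
\]
We have $|\rho_r^2\eta_{j_r}|\le Q_{j_r}^{-1}$ for all $r$, and
$|\rho_r^{-2}\theta_{j_r}|\ll Q_{j_{r+1}}^{-2}$ for $r<k$. Since
$\sum_{i\ge j}Q_i^{-1}\ll Q_j^{-1}$, all products of consecutive
$U_r$ are bounded, and $U_1\cdots U_h$ differs from an upper
triangular matrix by $\cO(Q_{j_h}^{-1})$.

The first fact gives \eqref{eq:vector}, because $|\rho_0|=Q(A)$ and
$T^{-1}\,{}^t(x,y)={}^t(y,y\xi-x)$. Applying \eqref{eq:vector} to the
columns of $g_m$ gives \eqref{eq:reduce}. The second fact shows that
$z=(U_1\cdots U_h)^{-1}\cdot\infty$ lies at distance
$\cO(Q_{j_h}^{-1})$ from $\infty$. The bounded matrix
$T(U_{h+1}\cdots U_k)^{-1}$ maps $z$ to $A^{-1}\cdot\xi$ and $\infty$
to $A_h^{-1}\cdot\xi$, whence \eqref{eq:tail}.
\end{proof}

In the next theorem, the fact that 2) implies bad approximability is
due to Roy \cite[Thm.~2.3]{R3}, who needs $D$ to be bounded only
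along the prefixes of the Fibonacci word. The implication
3) $\Rightarrow$ 2) gives the converse that he asks for there.

\begin{theorem}
\label{thm:bad}
For a maximal number $\xi$, the following conditions are equivalent:
\begin{itemize}
\item[1)] $\kappa(\xi)\in\bZ$;
\item[2)] $D$ is bounded on $\Delta$;
\item[3)] $\xi$ is extremal and $\nu(\xi)>0$.
\end{itemize}
When they hold, $\xi$ has zero entropy.
\end{theorem}

\begin{proof}
By \eqref{eq:DS}, 1) implies 2). Assume 2). Then $\xi$ is extremal by
Proposition \ref{prop:structure}. For integers $x$ and $y\ge1$, the
left side of \eqref{eq:vector} is at least $D(A)^{-1/2}\gg1$.
Choosing $A$ by \eqref{eq:greedy}, with $Y=cy$ for a large constant
$c$, we obtain $y|y\xi-x|\gg1$. This proves 3).

Still assuming 2), choose for each $m$ an admissible $A$ with
$Q(A)\asymp q_m$. By \eqref{eq:reduce}, the element $B=g_m^{-1}A$
stays in a finite subset of $\cG$, and
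$\zeta_m=B\cdot(A^{-1}\cdot\xi)$. Given $i\ge0$, there are at most
$2^i$ possibilities for the set of factors of $A$ with index less
than $i$. So \eqref{eq:tail} shows that the numbers $\zeta_m$ lie in
a union of $\cO(2^i)$ sets of diameter $\cO(Q_i^{-1})$. As
$\log Q_i\gg(3/2)^i$, we deduce from \eqref{eq:words} that
$P_\xi(n)\ll n^2$.

Now assume 3). Roy proves in \cite[Cor.~4.11, Thm.~5.8,
Cor.~5.9]{R4} that the numbers $N^k\cdot\xi$ with $k\in\bZ$ all have
the same Lagrange constant, and that it equals the infimum of $|G_k|$
on $\bZ^2\setminus\{0\}$, where $G_k$ is a real quadratic form of
discriminant $1$ with roots $N^k\cdot\xi$ and $N^{k+1}\cdot\xi$. Put
$G=G_0$, written so that $G(\uv)=0$, and $C=\hat N^2\in\SL_2(\bQ)$.
Then $G\circ C^k=\pm G_{-2k}$, and so
\begin{equation}
 \label{eq:isolation}
 |G(C^k\uu)|\ge\nu(\xi)>0
 \qquad(k\in\bZ,\ \uu\in\bZ^2\setminus\{0\}).
\end{equation}
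Suppose that $\kappa\notin\bZ$, and let $\rho^{\pm1}$ be the
eigenvalues of $C$. As $\rho+\rho^{-1}=\kappa-2$, no power $\rho^k$
with $k\neq0$ is an algebraic unit. We contradict
\eqref{eq:isolation} by showing that the closure of the set of points
$C^k\uu$ meets the line $\bR\uv$. The use of density here is in the
spirit of \cite{CS}.

If $\rho\in\bQ$, then $C^k\uu$ tends to $0$ for some integer
eigenvector $\uu$. If $\rho\notin\bR$, then $C$ is conjugate to a
rotation of infinite order, and each non-zero orbit is dense in an
ellipse centred at $0$. In the remaining case, $\bQ[C]$ is a real
quadratic field. Its integer matrices form an order, which contains a
unit $E$ with eigenvalues $\varepsilon^{\pm1}$ for some
$\varepsilon>1$. The numbers $\rho^2$ and $\varepsilon$ are
multiplicatively independent. So the products $C^{2k}E^l$ are dense
in the group $H$ of matrices of $\bR[C]$ with determinant $1$ and
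positive eigenvalues. Since $\xi$ is not quadratic, $\uv$ lies in one
of the four open sectors cut out by the eigenlines of $C$. For an
integer point $\uu$ of that sector, the curve $H\uu$ meets $\bR\uv$.
As the points $E^l\uu$ are integral, the proof is complete.
\end{proof}

\section{Two constructions}
\label{sec:examples}

Both of our examples have $|\kappa|_2=4$. They differ in the pattern
of their jumps at $2$.

\begin{proposition}
\label{prop:nonext}
The chain defined by
\[
 W_0=\mat2111\et W_1=\mat{1/2}114
\]
is attached to a maximal number which is not extremal.
\end{proposition}

\begin{proof}
Both matrices lie in $\SL_2(\bZ[1/2])$, and we find
$(t_0,t_1,t_2)=(3,9/2,7)$ and $\kappa=81/4$. Suppose that $t_j$ and
$t_{j+2}$ are odd integers and that $t_{j+1}\in\bZ+1/2$. Then
\eqref{eq:trace} shows that $t_{j+3}\in\bZ+1/2$ and that
\[
 t_{j+4}=(t_{j+2}^2-1)t_{j+1}-t_jt_{j+2}
\]
is an odd integer. So the peaks at $2$ are the odd indices,
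\eqref{eq:hyp} holds with $\lambda=2$, and
$s(j)=-\lfloor j/2\rfloor$. By Proposition \ref{prop:drift}, we have
$D(W_j)\ll2^j$ for all $j$ and $D(W_j)\asymp2^j$ for even $j$. Lemma
\ref{lem:positive} and Proposition \ref{prop:structure} give the
conclusion.
\end{proof}

To obtain an extremal number, we need jumps whose signs cancel. They
do so when the pattern of peaks has an odd period.

\begin{lemma}
\label{lem:island}
Let $(v_j)_{j\ge0}$ be the sequence of period $15$ which starts with
\[
 -1,\ 0,\ -1,\ 1,\ 1,\ -1,\ 0,\ -1,\ 1,\ 2,\ -1,\ 2,\ 1,\ -1,\ 0 .
\]
There exist $d\in\{1,3,5,7\}$ and a non-empty open set
$\Omega\subset\bQ_2^3$ with the following property. If
$(\tau_0,\tau_1,\tau_2)\in\Omega$ and if, for each $j\ge0$,
\begin{equation}
 \tag{$E_j$}
 \tau_{j+3}+\tau_j=e_j\tau_{j+1}\tau_{j+2},
 \quad\text{where}\quad
 e_j=\begin{cases}d&\text{if $3\mid j$,}\\1&\text{otherwise,}\end{cases}
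\end{equation}
then $\tau_j$ has $2$-adic valuation $v_j$ for each $j\ge0$.
\end{lemma}

\begin{proof}
For any $d\neq0$ and any sequence $(\tau_j)$, put
\[
 K_j=d\Big(\frac{\tau_j^2}{e_j}+\frac{\tau_{j+1}^2}{e_{j+1}}
 +\frac{\tau_{j+2}^2}{e_{j+2}}-\tau_j\tau_{j+1}\tau_{j+2}\Big).
\]
Then
\begin{equation}
 \label{eq:Kdiff}
 K_{j+1}-K_j=\frac d{e_j}\,(\tau_{j+3}-\tau_j)
 (\tau_{j+3}+\tau_j-e_j\tau_{j+1}\tau_{j+2}).
\end{equation}
We construct a curve of periodic solutions, find a point of it where
this invariant is stationary, and show that this point is stable.

\emph{A curve of periodic solutions.} We work in the ring
$R=\bZ_2[[z]]$, which is complete for the $2R$-adic topology, and we
treat $d$ as an unknown. Put $\ell=1+z$. We look for a solution of
period $15$ of the form $\tau_j=2^{v_j}u_j$, with $u_0=\ell$,
$u_{14}=1$ and, modulo $2R$,
\begin{equation}
 \label{eq:residues}
 \begin{gathered}
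 d\equiv u_1\equiv u_6\equiv1,\qquad
 u_2\equiv u_5\equiv u_7\equiv u_{10}\equiv u_{13}\equiv\ell,\\
 u_3\equiv u_4\equiv u_8\equiv u_{12}\equiv\ell^{-1},\qquad
 u_9\equiv u_{11}\equiv\ell^{-2}.
 \end{gathered}
\end{equation}
For $x\in2R$, define $\sqrt{1+4x}\in1+4R$ by the binomial series,
which belongs to $1+2x\bZ[[x]]$. Consider the fourteen equations
\[
\begin{array}{rl@{\qquad}rl}
 1.& u_1=\sqrt{1+4(u_3-u_{12})/(d\ell)},
   & 8.& u_{10}=16u_8u_9-u_7,\\[2pt]
 2.& u_6=-\sqrt{1+4(u_8+u_4u_6)/u_5},
   & 9.& u_3=(u_1+2u_4)/u_2,\\[2pt]
 3.& u_{13}=\ell-2u_1,
   &10.& u_4=(u_6+2u_3)/(du_5),\\[2pt]
 4.& u_2=\ell u_1-2,
   &11.& u_8=(u_6+4u_9)/(du_7),\\[2pt]
 5.& d=(\ell+4u_{12})/u_{13},
   &12.& u_9=(u_8+2u_{11})/u_{10},\\[2pt]
 6.& u_5=8u_3u_4-u_2,
   &13.& u_{12}=(1+4u_{11})/u_{13},\\[2pt]
 7.& u_7=u_5u_6-4u_4,
   &14.& u_{11}=(u_{12}+2u_9)/(du_{10}).
\end{array}
\]
Read them as assignments, performed in this order. Each one preserves
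\eqref{eq:residues}. For $n\ge1$, the class of each right side modulo
$2^{n+1}R$ depends only on the previously assigned unknowns modulo
$2^{n+1}R$ and on the other unknowns modulo $2^nR$. The composite of
the fourteen assignments is therefore a contraction of the set
defined by \eqref{eq:residues}. Its fixed point solves all fourteen
equations.

Equations 3 to 14 are respectively the relations $(E_j)$ for
\[
 j=13,\ 14,\ 12,\ 2,\ 4,\ 7,\ 1,\ 3,\ 6,\ 8,\ 11,\ 9 .
\]
They imply that
\begin{align*}
 du_1u_2-\ell-4u_3&=d\ell(u_1^2-1)-4(u_3-u_{12}),\\
 u_6u_7-u_5-4u_8&=u_5(u_6^2-1)-4(u_8+u_4u_6).
\end{align*}
The right sides vanish by equations 1 and 2, and this gives $(E_0)$
and $(E_5)$. Only $(E_{10})$ remains. Modulo $4R$, we have
$u_1\equiv1$ and $u_6\equiv-1$, so
\[
 u_{10}\equiv-u_7\equiv u_5\equiv-u_2\equiv2-\ell\equiv-u_{13}.
\]
Hence $\tau_{13}\neq\tau_{10}$. Summing \eqref{eq:Kdiff} over a
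period, we conclude that $(E_{10})$ holds as well.

\emph{A stationary point.} The common value $K(z)$ of the $K_j$,
computed at $j=14$, satisfies
\[
 4K(z)=\ell^2+4d(1+u_1^2)-2d\ell u_1=z^2-1+4h(z)
\]
for some $h\in R$. So $2K'(z)=z+2h'(z)$. This vanishes at the fixed
point $z_0$ of the contraction $z\mapsto-2h'(z)$ of $2\bZ_2$. Choose
$d_0\in\{1,3,5,7\}$ congruent to $d(z_0)$ modulo $8$. Near $z_0$, the
function $d(z)/d_0$ has an analytic square root, with values in
$\bZ_2^*$. Multiplying by this square root all $\tau_j(z)$ with
$3\nmid j$, we get solutions of period $15$ for the constant $d=d_0$,
with the same valuations and the same invariant $K(z)$. From now on,
$d=d_0$.

\emph{Stability.} The recurrence defines a polynomial map
$\Phi\colon(\tau_0,\tau_1,\tau_2)\mapsto(\tau_{15},\tau_{16},\tau_{17})$
of $\bQ_2^3$, which has Jacobian determinant $-1$ and preserves the
polynomial $K_0$. We have found an analytic curve of fixed points of
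$\Phi$. Let $\omega$ be its point with $z=z_0$, and $\uw$ its tangent
vector there. We have $\uw\neq0$ since $\tau_0=(1+z)/2$. Let $\psi$
be the differential of $K_0$ at $\omega$. It is non-zero, because
$\partial K_0/\partial\tau_1=d(2\tau_1-\tau_0\tau_2)$ has valuation
$-2$. Moreover $\psi(\uw)=K'(z_0)=0$.

The differential of $\Phi$ at $\omega$ fixes $\uw$ and $\psi$. In a
basis adapted to the flag $\bQ_2\uw\subset\ker\psi\subset\bQ_2^3$, it
is thus triangular with diagonal $(1,-1,1)$. After rescaling the
basis vectors, its entries lie in $\bZ_2$. In these coordinates, the
ultrametric inequality shows that $\Phi$ maps every small enough ball
around $\omega$ into itself. We take for $\Omega$ such a ball on
which $\tau_0,\dots,\tau_{14}$ have constant valuations.
\end{proof}

\begin{theorem}
\label{thm:unbounded}
There exist extremal numbers with unbounded partial quotients.
\end{theorem}

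\begin{proof}
Let $d$ and $\Omega$ be as in Lemma \ref{lem:island}. Among the pairs
$(A_0,A_1)$ of $2\times2$ matrices over $\bQ_2$ with determinants $1$
and $d$, let $\mathcal U$ be the set of those whose upper left
entries are non-zero and for which
\[
 \big(\tr(A_0),\ \tr(A_1)/d,\ \tr(A_1A_0)/d\big)\in\Omega .
\]
This set is open. To see that it is not empty, take
$(\tau_0,\tau_1,\tau_2)\in\Omega$. As $|\tau_0|_2>1$, we have
$\tau_0=\rho+\rho^{-1}$ with $\rho\in\bQ_2$ and $\rho\ne\pm1$. Solve
$x+y=d\tau_1$ and $\rho x+\rho^{-1}y=d\tau_2$, and move $x$ slightly
if it is zero. Then $\mathcal U$ contains the pair
\[
 \mat\rho00{\rho^{-1}},\qquad \mat x1{xy-d}y .
\]

Let $H$ be the group of matrices of $\SL_2(\bZ[1/2])$ with lower left
entry in $d\,\bZ[1/2]$. It is dense in $\SL_2(\bQ_2)$, since its
closure contains all elementary matrices. It is normalized by
$J=\left(\begin{smallmatrix}0&-1\\d&0\end{smallmatrix}\right)$, whose
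square is scalar. Choose $(A_0,A_1)\in\mathcal U$ with $A_0\in H$ and
$A_1\in JH$. For $n=2^rd$, the matrix
$B=\left(\begin{smallmatrix}n^2+1&n\\n&1\end{smallmatrix}\right)$
lies in $H$ and tends $2$-adically to $1$ as $r\to\infty$. In $\bR$,
each entry of $BA_iB$, divided by a suitable power of $n$, tends to
the upper left entry of $A_i$. Replacing $A_i$ by $BA_iB$ with $r$
large, we may therefore assume that $A_i$ or $-A_i$ has positive
entries, for $i=0,1$.

The Fibonacci sequence of matrices starting with $A_0$ and
$A_1/\sqrt d$ has traces $t_j=\tau_j$ for $3\mid j$ and
$t_j=\sqrt d\,\tau_j$ otherwise, where $(\tau_j)$ is as in Lemma
\ref{lem:island}. So $t_j$ has valuation $v_j$. By Fricke's identity,
\[
 \det(A_0A_1-A_1A_0)/d=4-(t_3^2+t_4^2+t_5^2-t_3t_4t_5),
\]
and this number has valuation $-2$. By Lemma \ref{lem:chain}, the
pair $(A_0,A_1)$ thus defines a chain with $|\kappa|_2=4$.

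Its peaks at $2$ are the indices congruent to $0,2,5,7,10$ or $13$
modulo $15$, so \eqref{eq:hyp} holds. The set of jumps is periodic
with period $15$, and $\eps_{i+15}=-\eps_i$. Hence $s(j)$ is bounded,
and so is $\|\hat W_j\|_2$ by Proposition \ref{prop:drift}. Each
$W_j$ is represented in $H\cup JH$, so the odd part of $D(W_j)$
divides $d$. Therefore $D(W_j)$ is bounded. By Lemma
\ref{lem:positive} and Proposition \ref{prop:structure}, the chain is
attached to an extremal number $\xi$. As $\kappa(\xi)\notin\bZ$,
Theorem \ref{thm:bad} gives $\nu(\xi)=0$.
\end{proof}

\section{Entropy of the continued fraction expansion}
\label{sec:entropy}

We now combine the counting of cosets from Section \ref{sec:traces}
with the real estimates of Section \ref{sec:rational}.

\begin{theorem}
\label{thm:entropy}
A badly approximable maximal number $\xi$ with zero entropy is
extremal, and $\kappa(\xi)$ is an integer.
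\end{theorem}

\begin{proof}
By Theorem \ref{thm:bad}, it is enough to show that a badly
approximable maximal number $\xi$ which is not extremal cannot have
zero entropy. Let $S$ be as in \eqref{eq:DS}. In view of Lemma
\ref{lem:tame}, we may delete the first terms of the chain of $\xi$
so that \eqref{eq:hyp} holds for each $p\in S$, together with the
conventions of Section \ref{sec:rational}.

Let $\mathcal J$ be the set of indices which are jumps at some
$p\in S$. If it were finite, Proposition \ref{prop:drift} and
\eqref{eq:DS} would bound $D(W_j)$, and $\xi$ would be extremal. So
$\mathcal J$ is infinite. Let $i_r$ be its $3r$-th element. For a
large integer $n$, consider the products
\begin{equation}
 \label{eq:family}
 A=C_{2n}C_{2n-1}\cdots C_{n+1}
 \quad\text{with}\quad C_r\in\{1,\,W_{i_r-1},\,W_{i_r}\}.
\end{equation}
They are admissible, since the indices of their factors differ by at
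least $2$, and all these indices are at least $3n$. Applying Lemma
\ref{lem:expand} $n$ times, starting from $V=\{\Gamma\}$, we see that
they represent at least $(20/19)^n$ distinct cosets $\Gamma A$.

Let $p\in S$, and put $k_r=k(i_r)$ in the notation of Section
\ref{sec:traces} for this prime. Then $|k_r-k_{r-1}|\le3$ and
$|k_r|\le6n$ in the range of \eqref{eq:family}. By Proposition
\ref{prop:drift}, we can write
$\hat C_r=\hat N^{k_r}C'_r\hat N^{-k_r}$ with $\|C'_r\|_p\ll1$.
Therefore
\[
 \hat A=\pm\hat N^{k_{2n}}\,C'_{2n}\,\hat N^{k_{2n-1}-k_{2n}}\,
 C'_{2n-1}\cdots C'_{n+1}\,\hat N^{-k_{n+1}}
\]
is a product of $\cO(n)$ matrices of bounded $p$-adic norm. By
\eqref{eq:DS}, it follows that $\log D(A)\ll n$.

Select one product $A$ in each of the above cosets other than
$\Gamma$. As $\xi$ is badly approximable, there is an index $m$ with
$q_m\asymp Q(A)$. Put $B=g_m^{-1}A$. The elements $B\in\cG$ so
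obtained are distinct. By \eqref{eq:reduce}, the matrices $\hat B$
are bounded. Since $D(B)=D(A)$, their primitive representatives have
norm at most $c_2^n$, for a constant $c_2>1$. If $B$ and $B'$ denote
two of these representatives, then $\det(B\uv,B'\uv)$ is the value at
$\xi$ of a non-zero integer polynomial of degree at most $2$ and norm
$\cO(c_2^{2n})$. So \eqref{eq:measure} gives
\[
 \dist(B\cdot\xi,\,B'\cdot\xi)\gg c_2^{-12n}.
\]
On the other hand, $\zeta_m=B\cdot(A^{-1}\cdot\xi)$, and
\eqref{eq:tail} with $h=k$ yields
\[
 \dist(\zeta_m,\,B\cdot\xi)\ll Q_{3n}^{-1}=o(c_2^{-12n}).
\]
We have thus found at least $(20/19)^n-1$ numbers $\zeta_m$ with
mutual distances $\gg c_2^{-12n}$. Fix an integer $l$ with
$2^l>c_2^{12}$. By \eqref{eq:words}, we get
$P_\xi(ln)\ge(20/19)^n-1$ for all large $n$. So $\xi$ does not have
zero entropy.
\end{proof}

The last ingredient is a known consequence of Markoff's theory.

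\begin{lemma}
\label{lem:markoff}
A real number $\xi$ with $\nu(\xi)=1/3$ has zero entropy.
\end{lemma}

\begin{proof}
The partial quotients of $\xi$ are bounded, and
\[
 \limsup_{m\to\infty}\big([a_m,a_{m+1},\dots]+[0,a_{m-1},\dots,a_1]\big)=3.
\]
By compactness, a word which occurs infinitely often in
$a_1a_2\cdots$ is a factor of a doubly infinite word
$(b_i)_{i\in\bZ}$ with
$[b_i,b_{i+1},\dots]+[0,b_{i-1},b_{i-2},\dots]\le3$ for all $i$. Such
a word is obtained from a balanced word on $\{1,2\}$ by doubling each
letter (see \cite[Ch.~1]{CF} and \cite[Thm.~3.1]{Re}). Here
\emph{balanced} means that the numbers of letters $1$ in two factors
of the same length differ by at most one. There are $\cO(n^3)$
balanced words of length $n$ \cite{Mi}.

So, for an absolute constant $c$, at most $cn^3$ words of length $n$
occur infinitely often in $a_1a_2\cdots$. For fixed $n$, this gives
$P_\xi(kn)\le(cn^3)^k+\cO(1)$ as $k\to\infty$. Hence
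$\limsup_m m^{-1}\log P_\xi(m)\le n^{-1}\log(cn^3)$ for every $n$.
\end{proof}

Our main result now follows.

\begin{theorem}
\label{thm:main}
A real number $\xi$ satisfies $\lhat(\xi)=1/\gamma$ and
$\nu(\xi)=1/3$ if and only if it is $\GL_2(\bZ)$-equivalent to
$\xi_\um$ for some $\um\in\Sigma^*$. The triple $\um$ is then unique.
\end{theorem}

\begin{proof}
Such a number is maximal and badly approximable, and it has zero
entropy by Lemma \ref{lem:markoff}. It is therefore extremal, by
Theorem \ref{thm:entropy}. So the maximal numbers with $\nu(\xi)=1/3$
are exactly the extremal numbers with $\nu(\xi)=1/3$. By
\cite[Thm.~7.7]{R4}, the latter form the disjoint union of the
classes of the numbers $\xi_\um$ with $\um\in\Sigma^*$.
\end{proof}

\begin{lastremark}
Two stronger statements are not proved here. First, we do not know
whether every badly approximable maximal number is extremal. By
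Theorem \ref{thm:entropy}, an exception would have positive entropy.
Second, Roy suggests at the end of \cite{R4} a description of all the
values of $\lhat$ on the numbers with $\nu(\xi)=1/3$, according to
which $1/\gamma$ would be an isolated value. Theorem \ref{thm:main}
determines where that value is attained, but it does not show that it
is isolated. A number with exponent slightly below $1/\gamma$ still
comes from a chain \cite{Ze,Po}. However, $\log D(W_j)$ is then no
longer $o(\gamma^j)$, and the products \eqref{eq:family} have too
large a height for the argument of this section.
\end{lastremark}

\end{document}
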